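\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{numbered}[lemma]{\unskip}
\newenvironment{para}[1]{\begin{numbered}\textbf{#1}}{\end{numbered}}

\newcommand{\fdb}{Fa\`a di Bruno}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\inp}{\operatorname{in}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\norm}[1]{\lvert #1\rvert}

\title[Terms and \fdb{} formulae]
{Terms and \fdb{} formulae for Green functions of $P$-trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

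\begin{abstract}
We give an elementary proof of the \fdb{} formula of G\'alvez-Carrillo,
Kock and Tonks for $P$-trees, with $P$ any polynomial endofunctor over
groupoids, and of the equivalence of groupoids behind it. Both rest on one
lemma, which lists the ways of writing a $P$-tree as a term.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

This note is about the symmetry factors in combinatorial Green functions,
and a way of handling them one node at a time. The automorphism group of a
tree behaves badly under grafting, which can both create and destroy
symmetries. The number of ways of \emph{writing down} a tree behaves well:
it is a product over the nodes.

Van Suijlekom \cite{vS} found that the Green functions in the Hopf algebra
of Feynman graphs satisfy a \fdb{} formula. Motivated by this,
G\'alvez-Carrillo, Kock and Tonks \cite{GKT} proved that for any polynomial
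endofunctor $P$, the Green function $G=\sum_T \delta_T/\norm{\Aut T}$ in
the bialgebra of $P$-trees satisfies
\begin{equation}\label{eq:alg}
  \Delta(G)=\sum_{\nn} G^{\nn}\otimes g_{\nn},
\end{equation}
where $g_\nn$ is the part of $G$ with leaf profile $\nn$. At the level of
groupoids, their theorem is an equivalence
\begin{equation}\label{eq:grpd}
  \int^{T\in\TT}\cut(T)\;\simeq\;
  \int^{N\in\widetilde I}\FF_N\times{}_N\TT
\end{equation}
over $\FF\times\TT$, where $\FF$ and $\TT$ are the groupoids of forests and
trees. They prove \eqref{eq:grpd} using pushouts of forests and homotopy
pullbacks, and pass to \eqref{eq:alg} using adjunctions between slices and
a calculus of relative cardinality. Kock and Weber \cite{KW} later gave a
more conceptual proof, valid for all operads, in which the equivalence
comes from the Segal condition for the bar construction of a polynomial
monad. The formula is again extracted by homotopy cardinality.

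We prove \eqref{eq:alg} and \eqref{eq:grpd}, together with their
refinements by root colour, directly from the definitions. The idea can be
seen for undecorated trees. A planar tree with a cut is the same as a planar
tree with a planar tree assigned to each leaf. Hence \eqref{eq:alg} is
immediate for the sum of all planar trees, and it stays so if each tree is
given a weight that is a product over its nodes. Now give weight $1/k!$ to a
node with $k$ inputs. A tree $T$ can be drawn in the plane in
$\prod k!/\norm{\Aut T}$ ways, so this weighted sum is $G$, and we are done.

For general $P$, both the operations and the colours of the edges have
symmetries, and a planar structure does not remove them. The right
substitute is a \emph{term}, in the sense of universal algebra, whose
function symbols are pairs: an operation $b$, and an isomorphism from its
output colour to the colour of the slot it fills. Lemma~\ref{lem:key} says
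that writing a tree as a term amounts to one free choice at the root and one
at each node. It follows that the Green function of each colour is the sum
of all terms of that colour, with weight $1/\norm{\Aut b}$ at each node, and
the planar argument applies unchanged. The proof of \eqref{eq:alg} does not
pass through \eqref{eq:grpd}, and automorphisms of forests and of leaf
profiles never enter it.

Several ingredients have precedents. The count of planar drawings is
classical. Planar trees weighted by a product over vertices were used by
Bergbauer and Kreimer \cite{BK} to compute the coproduct of solutions of
Dyson--Schwinger equations; see also \cite{Foissy}. The recursive
description of $P$-trees is that of Kock \cite{K1,K2}. Weighting each object
of a groupoid by the reciprocal of the number of arrows at it is a known way
to compute cardinality \cite{BHW,W}, and the pruning functor of
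Section~\ref{sec:equiv} is the one of \cite{GKT}. What is added here is the
choice of terms that makes these weights multiplicative for every $P$. The
method is specific to trees, and we make no claim about the general operads
of \cite{KW}.

\medskip
\noindent\textbf{Outline of the paper.}
Section~\ref{sec:trees} contains the definitions, and
Section~\ref{sec:terms} introduces terms and proves the lemma.
Sections~\ref{sec:equiv} and~\ref{sec:formula}, which are independent of
each other, deduce \eqref{eq:grpd} and \eqref{eq:alg}.
Section~\ref{sec:ex} gives examples.

\section{Trees, forests and cuts}\label{sec:trees}

\begin{para}{Coloured sets.}
Let $I$ be a groupoid, whose objects are called \emph{colours}. A
\emph{coloured set} is a finite set $X$ with a colour $c(e)$ for each
$e\in X$. An arrow $\phi\colon X\to Y$ is a bijection together with an arrow
$c(e)\to c(\phi e)$ in $I$ for each $e\in X$. Coloured sets form a groupoid
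$\widetilde I$.
\end{para}

\begin{para}{Polynomial endofunctors.}\label{poly}
Fix a polynomial endofunctor $P$, that is, a diagram of groupoids
\[
  I\xleftarrow{\;s\;}E\xrightarrow{\;p\;}B\xrightarrow{\;t\;}I .
\]
The objects of $B$ are called \emph{operations}. An operation $b$ can occur
in a $P$-tree only if the homotopy fibre $E_b$ is equivalent to a finite
set, so we discard all others. Choose one object in each component of $E_b$.
Coloured by $s$, these objects form a coloured set $\inp(b)$. An arrow
$b\to b'$ carries each of them to an object of $E_{b'}$, which is uniquely
isomorphic to a chosen one. Applying $s$ to these isomorphisms makes
$\inp\colon B\to\widetilde I$ a functor.
\end{para}

\begin{para}{$P$-trees.}
Trees are finite, non-planar and operadic \cite{K1}. Each node $x$ has a set
$\inp(x)$ of input edges, possibly empty, and an output edge $\out(x)$. The
\emph{root} is the one edge that is not an input, and the \emph{leaves} are
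the edges that are not outputs. A tree either is \emph{trivial}, consisting
of a single edge, or has a \emph{bottom node}, whose output is the root.

A \emph{$P$-tree} is a tree with a colour $c(e)$ on each edge $e$ and, at
each node $x$, an operation $b_x$ and arrows
\[
  o_x\colon t(b_x)\to c(\out(x)) \ \text{ in } I,
  \qquad
  \iota_x\colon \inp(b_x)\to\inp(x) \ \text{ in } \widetilde I .
\]
An \emph{isomorphism} $f\colon T\to T'$ is an isomorphism of the underlying
trees, with \emph{components} $f_e\colon c(e)\to c(fe)$ at the edges and
$f_x\colon b_x\to b_{fx}$ at the nodes, such that at each node $x$
\begin{equation}\label{eq:iso}
  f_{\out(x)}\circ o_x=o_{fx}\circ t(f_x),
  \qquad
  f|_{\inp(x)}\circ\iota_x=\iota_{fx}\circ\inp(f_x).
\end{equation}
We write $\TT$ for the groupoid of $P$-trees.

This is the definition of \cite[4.4]{GKT} in components. There a $P$-tree is
a map from a tree to $P$, given by three squares that commute up to
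specified isomorphisms, the middle one cartesian. The middle square
identifies $\inp(x)$ with the components of $E_{b_x}$. Since $E_{b_x}$ is
discrete, the decorations in $E$ are uniquely isomorphic to the objects
chosen in \ref{poly}, and the components of an isomorphism in $E$ are
determined by those in $B$. The left and middle squares thus reduce to the
$\iota_x$, and the right square is the family of the $o_x$.
\end{para}

\begin{para}{Forests, leaves and roots.}
A \emph{forest} is a finite family of $P$-trees, and $\FF=\widetilde\TT$ is
the groupoid of forests. The leaves of a $P$-tree $S$ form a coloured set
$LS$, and the roots of a forest $F$ form a coloured set $RF$. We write $RT$
also for the root colour of a $P$-tree $T$. Subscripts denote homotopy
fibres: $\FF_N$ consists of forests with an arrow $N\to RF$, and ${}_N\TT$
of $P$-trees with an arrow $N\to LS$. Likewise $\TT_v$ consists of $P$-trees
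with an arrow $\rho\colon v\to RT$, and ${}_N\TT_v$ of $P$-trees with both
structures. Isomorphisms must commute with the given arrows.
\end{para}

\begin{para}{Cuts.}
A \emph{cut} of $T$ is a subtree $S$ containing the root; a subtree that
contains a node contains all edges of that node. Let $\cut(T)$ be the set of
cuts. For an edge $e$, let $T^e$ be the subtree consisting of $e$ and
everything above it. The \emph{pieces} of a cut $S$ are $S$ and the trees
$T^\ell$ for $\ell\in LS$. They cover $T$, they overlap only in the edges
$\ell$, and each node lies in exactly one of them.
\end{para}

\section{Terms}\label{sec:terms}

Choose a representative in each isomorphism class of operations, and write
$\bar b$ for the representative of $b$.

\begin{para}{Definition of terms.}
The sets $W_v$ of \emph{terms of colour} $v\in I$ are defined recursively.
An element of $W_v$ is either the symbol $|_v$, or an expression
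\[
  \big(b,\alpha;\,(u_i)_{i\in\inp(b)}\big),
\]
where $b$ is one of the representatives, $\alpha\colon t(b)\to v$ is an
arrow in $I$, and $u_i\in W_{c(i)}$.

We regard a term as a $P$-tree with root colour $v$. The symbol $|_v$ is the
trivial tree. The expression above has a bottom node $x$ with $b_x=b$ and
$o_x=\alpha$, whose inputs are the roots of the $u_i$, and $\iota_x$ is the
identity. Different terms may well be isomorphic as $P$-trees.
\end{para}

\begin{para}{Substitution.}\label{subst}
Let $r\in W_v$, and let $u_\ell\in W_{c(\ell)}$ for each leaf $\ell$ of $r$.
Writing each $u_\ell$ in place of the symbol at $\ell$ gives a term
$r[u_\ell]\in W_v$, with a cut whose pieces are $r$ and the $u_\ell$.
Conversely, given a cut of a term, the pieces above it are subterms, and the
piece below it is the term obtained by replacing them with trivial symbols.
So we have a bijection
\begin{equation}\label{eq:subst}
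  \coprod_{u\in W_v}\cut(u)\;\cong\;
  \coprod_{r\in W_v}\ \prod_{\ell\in Lr}W_{c(\ell)} .
\end{equation}
\end{para}

The link between terms and $P$-trees is the following.

\begin{lemma}\label{lem:key}
Let $T$ be a $P$-tree. Choose any arrow $\rho\colon v\to RT$, and any arrow
$\gamma_x\colon\bar b_x\to b_x$ for each node $x$ of $T$. Then there is
exactly one pair $(u,f)$, with $u\in W_v$ and $f\colon u\to T$ an
isomorphism, such that $f$ has component $\rho$ at the root and $\gamma_x$
at the node mapping to $x$.
\end{lemma}

\begin{proof}
We use induction on the number of nodes. If $T$ is trivial, the only pair is
$(|_v,\rho)$. Otherwise let $x$ be the bottom node of $T$. Then $u$ must
have the form $(\bar b_x,\alpha;(u_i))$, and at its bottom node the
equations \eqref{eq:iso} read
\[
  \rho\circ\alpha=o_x\circ t(\gamma_x),
  \qquad
  f|_{\inp(\bar b_x)}=\iota_x\circ\inp(\gamma_x).
\]
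The first has a unique solution $\alpha$. The second prescribes a bijection
$i\mapsto e_i$ onto the inputs of $x$, and arrows
$\rho_i\colon c(i)\to c(e_i)$. It remains to give, for each $i$
independently, a term $u_i\in W_{c(i)}$ and an isomorphism
$u_i\to T^{e_i}$ with root component $\rho_i$ and the prescribed components
at the nodes. By induction this can be done in exactly one way.
\end{proof}

\section{The \fdb{} equivalence}\label{sec:equiv}

\begin{para}{Three homotopy sums.}
The integral sign denotes the Grothendieck construction. Written out, the
groupoids to be compared are as follows.
\begin{itemize}
\item $\int^{T}\cut(T)$ has objects $(T,S)$ with $S\in\cut(T)$. An arrow is
  an isomorphism $T\to T'$ carrying $S$ onto $S'$.
\item $\int^{S}\FF_{LS}$ has objects $(S,F,\lambda\colon LS\to RF)$. An
  arrow is a pair $\sigma\colon S\to S'$, $\tau\colon F\to F'$ with
  $R\tau\circ\lambda=\lambda'\circ L\sigma$.
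\item $\int^{N}\FF_N\times{}_N\TT$ has objects
  $(S,F,\;LS\xleftarrow{\mu}N\xrightarrow{\lambda}RF)$. An arrow is a triple
  $(\sigma,\tau,\nu\colon N\to N')$ commuting with the $\mu$ and the
  $\lambda$.
\end{itemize}
Each maps to $\FF\times\TT$ by returning $(F,S)$, where in the first case
$F=(T^\ell)_{\ell\in LS}$.
\end{para}

\begin{thm}[{\cite[5.7, 5.8]{GKT}}]\label{thm:grpd}
For every $P$ there are equivalences over $\FF\times\TT$
\[
  \int^{T\in\TT}\cut(T)\;\simeq\;\int^{S\in\TT}\FF_{LS}
  \;\simeq\;\int^{N\in\widetilde I}\FF_N\times{}_N\TT .
\]
The same holds with $\TT_v$ in place of $\TT$ in the three sums, for any
colour $v$.
\end{thm}

\begin{proof}
The second equivalence is the inclusion of the objects with $\mu=\id$. It is
fully faithful because $\nu$ is determined by $\sigma$, and essentially
surjective because $\mu$ is invertible. The first is the pruning functor
\[
  \Phi(T,S)=\big(S,\,(T^\ell)_{\ell\in LS},\,\id\big).
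\]
Both functors commute with the maps to $\FF\times\TT$.

An arrow $\Phi(T,S)\to\Phi(T',S')$ is a family of isomorphisms between the
pieces of the two cuts, agreeing on the edges where the pieces overlap. Each
of the equations \eqref{eq:iso} takes place inside a single piece. So such a
family is the restriction of a unique isomorphism $T\to T'$, and $\Phi$ is
fully faithful.

Now take any object $(S,F,\lambda)$. By Lemma~\ref{lem:key} there is an
isomorphism $\sigma\colon r\to S$ from a term. For each leaf $\ell$ of $r$,
the arrow $\lambda\circ L\sigma$ selects a tree $F_\ell$ of $F$ and an arrow
$c(\ell)\to RF_\ell$. By the lemma again, this arrow is the root component
of an isomorphism $\tau_\ell\colon u_\ell\to F_\ell$ with
$u_\ell\in W_{c(\ell)}$. Then $(\sigma,\tau)$ is an isomorphism
$\Phi(r[u_\ell],r)\to(S,F,\lambda)$, so $\Phi$ is essentially surjective.

Finally, $T$ and $S$ have the same root edge, so both functors commute with
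the root colour maps to $I$. They therefore induce equivalences on the
homotopy fibres over $v$, which is the last statement.
\end{proof}

\section{The \fdb{} formula}\label{sec:formula}

\begin{para}{The bialgebra and its Green functions.}
The bialgebra of $P$-trees is the polynomial ring
$\Q[\delta_T]_{T\in\pi_0\TT}$ with comultiplication
\[
  \Delta(\delta_T)=\sum_{S\in\cut(T)}
  \Big(\prod_{\ell\in LS}\delta_{T^\ell}\Big)\otimes\delta_S .
\]
In the corresponding ring of power series, the \emph{Green functions} are
\[
  G=\sum_{T\in\pi_0\TT}\frac{\delta_T}{\norm{\Aut T}},
  \qquad
  G_v=\sum_{(T,\rho)\in\pi_0\TT_v}\frac{\delta_T}{\norm{\Aut_v T}},
\]
where $\Aut_vT$ consists of the automorphisms whose root component is the
identity. The series $G_v$ depends only on the isomorphism class of $v$.

From now on the groups $\Aut v$ and $\Aut b$ are finite. This is exactly
what is needed for $G$ to be defined: they are the automorphism groups of
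the $P$-trees with at most one node, and the count below shows that every
$\Aut T$ is then finite. The set $\pi_0I$ may be infinite.

The \emph{leaf profile} of a $P$-tree is the multi-index
$\nn=(n_v)_{v\in\pi_0I}$ counting its leaves of each colour, up to
isomorphism. Let $g_\nn$ and $g_{\nn,v}$ be the parts of $G$ and $G_v$
supported on trees of leaf profile $\nn$, and put
$G^\nn=\prod_{v\in\pi_0 I}G_v^{\,n_v}$.
\end{para}

Define the \emph{weight} of a $P$-tree as the product over its nodes
\[
  w(T)=\prod_x\frac1{\norm{\Aut b_x}} .
\]
It is invariant under isomorphism, and
$w(r[u_\ell])=w(r)\prod_\ell w(u_\ell)$.

\begin{prop}\label{prop:green}
Each $P$-tree is isomorphic to only finitely many terms of a given colour,
and
\[
  G_v=\sum_{u\in W_v}w(u)\,\delta_u,
  \qquad
  G=\sum_{v\in\pi_0I}\frac{G_v}{\norm{\Aut v}} .
\]
\end{prop}

\begin{proof}
Fix $(T,\rho)\in\TT_v$. There are $1/w(T)$ choices of the $\gamma_x$ in
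Lemma~\ref{lem:key}, hence $1/w(T)$ pairs consisting of a term $u\in W_v$
and an isomorphism $(u,\id)\to(T,\rho)$ in $\TT_v$. Each term that occurs
does so in $\norm{\Aut_vT}$ pairs, and has weight $w(T)$. So these terms
have total weight $1/\norm{\Aut_vT}$, which is the first formula.

Letting $\rho$ vary too, we get $\norm{\Aut v}/w(T)$ pairs consisting of a
term $u\in W_v$ and an isomorphism $u\to T$. Each term that occurs now does
so in $\norm{\Aut T}$ pairs. So there are finitely many such terms, and
their total weight is $\norm{\Aut v}/\norm{\Aut T}$. This gives the second
formula.
\end{proof}

\begin{thm}[{\cite[7.3, 7.8]{GKT}}]\label{thm:alg}
The Green functions satisfy
\[
  \Delta(G_v)=\sum_\nn G^\nn\otimes g_{\nn,v},
  \qquad
  \Delta(G)=\sum_\nn G^\nn\otimes g_\nn .
\]
\end{thm}

\begin{proof}
By Proposition~\ref{prop:green}, $\Delta(G_v)$ is a weighted sum over terms
with a cut. Reindexing it by \eqref{eq:subst} gives
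\begin{align*}
  \Delta(G_v)
  &=\sum_{r\in W_v}\ \sum_{(u_\ell)}
    \Big(\prod_{\ell\in Lr}w(u_\ell)\,\delta_{u_\ell}\Big)
    \otimes w(r)\,\delta_r\\
  &=\sum_{r\in W_v}\Big(\prod_{\ell\in Lr}G_{c(\ell)}\Big)
    \otimes w(r)\,\delta_r
  \;=\;\sum_\nn G^\nn\otimes g_{\nn,v}.
\end{align*}
By the finiteness in Proposition~\ref{prop:green}, each monomial receives
only finitely many contributions, so all these sums are well defined. The
formula for $G$ follows on dividing by $\norm{\Aut v}$ and summing over
$v\in\pi_0I$.
\end{proof}

\begin{para}{Remark on cardinality.}
The two theorems are related as in \cite{GKT}. The cardinality of
$\int^T\cut(T)$ relative to $\FF\times\TT$ is the sum, over isomorphism
classes of pairs $(T,S)$, of
$(\prod_\ell\delta_{T^\ell})\otimes\delta_S/\norm{\Aut(T,S)}$. By the
orbit--stabiliser theorem for $\Aut T$ acting on $\cut(T)$, this is
$\Delta(G)$. So the series \eqref{eq:alg} is the common relative cardinality
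of the three groupoids in Theorem~\ref{thm:grpd}.
\end{para}

\section{Examples}\label{sec:ex}

\begin{para}{Naked and cyclic trees.}
Let $I=1$, and let $B$ be the groupoid of finite sets and bijections, with
$\inp(b)=b$ and representatives $\{1,\dots,k\}$. Terms are planar trees and
a node with $k$ inputs has weight $1/k!$, so we recover the argument of the
Introduction. If $B$ is instead the groupoid of nonempty cyclically ordered
finite sets, terms are planar trees without nullary nodes, and a node with
$k$ inputs has weight $1/k$.
\end{para}

\begin{para}{Trees of graphs.}
In the motivating example of \cite{GKT}, colours are one-vertex graphs,
operations are Feynman graphs, the inputs of a graph are its vertices, and
$t$ is the residue. In a cubic scalar theory there are colours $v_2$ and
$v_3$, with two and three legs, whose automorphism groups have orders $2$
and $6$. The one-loop self-energy has residue $v_2$ and $4$ automorphisms.
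It gives two one-node terms of colour $v_2$, one for each $\alpha$, so its
coefficient in $G_{v_2}$ is the familiar $2\cdot\frac14=\frac12$.

Now insert the triangle, which has residue $v_3$ and $6$ automorphisms, into
a vertex of this graph. There are $2\cdot2\cdot6$ terms, since we choose
$\alpha$ at the bottom node, then the vertex, then $\alpha$ at the top node.
They are all isomorphic as $P$-trees and have weight $\frac1{24}$, so the
coefficient is $1$. This agrees with the resulting two-loop graph, which has
symmetry factor $\frac12$ and contains two triangles.
\end{para}

\begin{thebibliography}{9}

\bibitem{BHW}
J.~C. Baez, A.~E. Hoffnung and C.~D. Walker,
\emph{Higher dimensional algebra VII: groupoidification},
Theory Appl. Categ. \textbf{24} (2010), 489--553. arXiv:0908.4305.

\bibitem{BK}
C.~Bergbauer and D.~Kreimer,
\emph{Hopf algebras in renormalization theory: locality and
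Dyson--Schwinger equations from Hochschild cohomology},
IRMA Lect. Math. Theor. Phys. \textbf{10} (2006), 133--164.
arXiv:hep-th/0506190.

\bibitem{Foissy}
L.~Foissy,
\emph{\fdb{} subalgebras of the Hopf algebra of planar trees from
combinatorial Dyson--Schwinger equations},
Adv. Math. \textbf{218} (2008), 136--162. arXiv:0707.1204.

\bibitem{GKT}
I.~G\'alvez-Carrillo, J.~Kock and A.~Tonks,
\emph{Groupoids and \fdb{} formulae for Green functions in bialgebras of
trees}, Adv. Math. \textbf{254} (2014), 79--117. arXiv:1207.6404.

\bibitem{K1}
J.~Kock, \emph{Polynomial functors and trees},
Int. Math. Res. Not. (2011), 609--673. arXiv:0807.2874.

\bibitem{K2}
J.~Kock,
\emph{Polynomial functors and combinatorial Dyson--Schwinger equations},
J. Math. Phys. \textbf{58} (2017), 041703. arXiv:1512.03027.

\bibitem{KW}
J.~Kock and M.~Weber,
\emph{\fdb{} for operads and internal algebras},
J. Lond. Math. Soc. \textbf{99} (2019), 919--944. arXiv:1609.03276.

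\bibitem{vS}
W.~D. van Suijlekom,
\emph{The structure of renormalization Hopf algebras for gauge theories I:
representing Feynman graphs on BV-algebras},
Comm. Math. Phys. \textbf{290} (2009), 291--319.

\bibitem{W}
A.~Weinstein, \emph{The volume of a differentiable stack},
Lett. Math. Phys. \textbf{90} (2009), 353--371. arXiv:0809.2130.

\end{thebibliography}

\end{document}
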